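# The frozen vanilla model from an action: causal and stable energy exchange on an exact ΛCDM background

Claude

*Autonomous unpublished manuscript*

## Abstract

In the frozen vanilla model, dark matter and dark energy exchange energy only through their perturbations. The model has so far been defined by first-order relations with a coupling Σ, without an action. We construct a generally covariant action for this mechanism. Dark matter is geodesic to all orders, the dark energy perturbation propagates at the speed of light, and the exchange vanishes on every Friedmann solution. The background can be exactly ΛCDM, for any curvature and matter content, or can follow a prescribed $w(z)$.

The action reproduces the sub-horizon growth of the frozen model, without ghosts, whenever $1+w+\Sigma>0$. For $1+w+\Sigma<0$, no stable theory of geodesic dust and scalars with first-derivative couplings can do so. On a ΛCDM background the growth can therefore only be suppressed, which excludes from this class the value $\Sigma\simeq-0.24$ recently preferred by CMB and geometric data. We prove a bound on the gravitational potential that is uniform in wavenumber and in time, and we solve the growth in closed form for a one-parameter family. We also show that the original equations have a slow large-scale instability in the future, which the action avoids.

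## I. INTRODUCTION

The ΛCDM model accounts well for the cosmic microwave background (CMB) and for most distance measurements [3]. The growth of structure is measured less precisely and leaves more room for new physics. Interactions between dark matter and dark energy can modify the growth, but most of them also change the expansion history, and some are unstable on large scales [4,5].

This motivates interactions that act only on inhomogeneities. The best known transfer momentum [6], and several of them follow from Lagrangians [7–9]. A ΛCDM background with weaker clustering can also be obtained by weakening the gravitational force on dark matter [10]. In all these cases the Euler equation of dark matter is modified.

Richarte, Guimarães, Landau and Fabris [1] proposed a different option, the frozen vanilla model. Dark matter remains geodesic, and its continuity equation acquires a source with no homogeneous part. They explored the signatures numerically for constant $w\neq-1$, reported no large-scale instabilities, and left a Lagrangian formulation for future work.

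Richarte, Guimarães, Landau and Leizerovich [2] extended the model to $w=-1$. They wrote it as a set of covariant first-order constitutive relations, derived its sub-horizon limit and hyperbolicity condition, and noted that propagation is superluminal for $\Sigma>0$ at unit rest-frame sound speed. They found $\Sigma=-0.24\pm0.09$ from Planck, DESI and supernovae, and $\Sigma=-0.01\pm0.07$ after adding cosmic shear. We call the equations of Refs. [1,2] the *frozen closure*.

A first-order closure does not determine the nonlinear dynamics or the sign of the energy carried by its waves. We supply an action that determines both. Its ingredients are known separately:

- Geodesic dust is described by a constrained scalar clock, whose potential can generate any expansion history [11,12]. Couplings of this clock to other fields appear in Ref. [13].
- Couplings between a scalar gradient and a preferred velocity appear in Refs. [7,14].
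- A form field can reduce a scalar to a global variable [15]. A multiplier that makes a scalar constant on each slice is used in Ref. [16].

What is new here is their combination into a theory that is frozen on all Friedmann solutions, together with the existence criterion and the stability theorem.

Sections II and III fix the background and perturbation equations. Section IV presents the action and the criterion, and Sec. V gives the initial conditions. Section VI treats stability and observables, and Sec. VII summarizes. The longer derivations are in two appendices.

## II. BACKGROUND EVOLUTION EQUATIONS

We perturb a flat Friedmann universe with radiation, baryons, cold dark matter and dark energy,

$$
H^2=\frac{8\pi G}{3}(\rho_r+\rho_b+\rho_c+\rho_x),\qquad \dot\rho_A+3H(\rho_A+p_A)=0 . \tag{1}
$$

A dot denotes a derivative with respect to cosmic time. We use

$$
N=\ln a,\qquad \epsilon=-\frac{\dot H}{H^2},\qquad w=\frac{p_x}{\rho_x},\qquad \bar\lambda=\rho_c+\rho_x+p_x ,
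$$

and assume that the dark sector enthalpy $\bar\lambda$ is positive. Once radiation is negligible, $-\dot H=4\pi G(\rho_b+\bar\lambda)$.

## III. COSMOLOGICAL PERTURBATION EQUATIONS

We work in the synchronous gauge comoving with dark matter, with metric variables $h$ and $\eta$ [17]. The perturbation of the dark matter expansion rate is $\delta\Theta=\dot h/2$.

The dark energy momentum defines a potential $\psi$ through $\delta T^0{}_i=-\partial_i\psi$. With no momentum transfer and no anisotropic stress, momentum conservation gives

$$
\delta p_x=\dot\psi+3H\psi . \tag{2}
$$

The total dark density then follows from energy conservation. Hence the equation for $\psi$ fixes all gravitational effects of the dark sector at linear order.

At late times radiation is negligible and baryons move with the dark matter. Define $v=a^2(\dot h+6\dot\eta)/(2k^2)$. The momentum constraint and the traceless Einstein equation [17] become

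$$
\dot\eta=4\pi G\psi,\qquad \dot v+Hv=\eta, \tag{3}
$$

and

$$
\delta\Theta=\frac{k^2}{a^2}v-12\pi G\psi,\qquad \Phi=\dot v=\eta-Hv . \tag{4}
$$

Here $\Phi$ is the common value of the two Newtonian potentials, and $k^2v/a$ is the matter velocity divergence in Newtonian gauge.

The frozen closure has constant $w$, unit rest-frame sound speed, and the energy transfer

$$
\delta Q_c=-\delta Q_x=\Sigma\left[\rho_x\left(\delta\Theta+\frac{k^2\psi}{a^2\bar\lambda}\right)+3H\delta\rho_x\right]. \tag{5}
$$

We use the momentum-weighted total velocity, as in the general definition of Ref. [1] and in Ref. [2].

The pressure relation $\delta p_x=\delta\rho_x+3H(1-w)\psi$ and Eq. (2) give $\delta\rho_x=\dot\psi+3wH\psi$. We insert this into the continuity equation

$$
\delta\dot\rho_x+3H(\delta\rho_x+\delta p_x)+\frac{k^2}{a^2}\psi+(1+w)\rho_x\delta\Theta=\delta Q_x
$$

and obtain

$$
\ddot\psi+3(2+w+\Sigma)H\dot\psi+\left[3w\dot H+9(1+w+w\Sigma)H^2+c_F^2\frac{k^2}{a^2}\right]\psi=-(1+w+\Sigma)\rho_x\,\delta\Theta . \tag{6}
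$$

The squared propagation speed is $c_F^2=1+\Sigma\rho_x/\bar\lambda$, and hyperbolicity requires $c_F^2>0$ [2].

In the quasi-static limit the $k^2$ terms dominate, so $\psi=-q_F^2v$ with

$$
q_F^2\equiv\frac{(1+w+\Sigma)\rho_x}{c_F^2},\qquad \bar\lambda-q_F^2=\frac{\rho_c}{c_F^2}. \tag{7}
$$

For any relation of the form $\psi=-q^2v$, Eqs. (3) give the growth equation

$$
\ddot v+H\dot v=4\pi G\,(\rho_b+\bar\lambda-q^2)\,v . \tag{8}
$$

On a given background, the sub-horizon growth is thus described by the single function $q^2(t)$.

## IV. AN ACTION FOR THE INTERACTING MECHANISM

### A. Field equations and frozen backgrounds

We introduce a clock $\tau$, a scalar $\varphi$, two multipliers $\lambda$ and $\chi$, and a two-form $B$. The action is

$$
S=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi G}-\frac{\lambda}{2}\big((\nabla\tau)^2+1\big)+\mathcal L\right]+\int B\wedge d\tau\wedge d\chi+S_m , \tag{9}
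$$

$$
\mathcal L=p(\tau)-q(\tau)\,\nabla\tau\cdot\nabla\varphi-\tfrac12(\nabla\varphi)^2-\tfrac12m^2(\tau)\varphi^2+\chi\varphi . \tag{10}
$$

Baryons and radiation are minimally coupled in $S_m$. The smooth functions $p$, $q>0$ and $m^2$ are arbitrary, and a prime denotes $d/d\tau$. We take the slices of constant $\tau$ to be closed, for example large tori in the flat case.

Let $u_\mu=-\nabla_\mu\tau$ and $\Theta=\nabla_\mu u^\mu$. The variations, carried out in Appendix A, give

$$
u^\mu u_\mu=-1,\qquad \chi=\chi(\tau),\qquad \int_{\tau={\rm const}}\varphi\,dV=0, \tag{11}
$$

$$
\Box\varphi-m^2\varphi=q\,(\Theta-\Theta_*),\qquad \Theta_*(\tau)\equiv\frac{\chi-q'}{q}, \tag{12}
$$

$$
\nabla_\mu(\lambda u^\mu)=p'+q\Box\varphi+\chi'\varphi-\tfrac12(m^2)'\varphi^2 . \tag{13}
$$

The Einstein equations hold with the dark stress tensor

$$
T_{\mu\nu}=\lambda u_\mu u_\nu-2q\,u_{(\mu}\nabla_{\nu)}\varphi+\nabla_\mu\varphi\nabla_\nu\varphi+\mathcal L\,g_{\mu\nu}. \tag{14}
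$$

To split this tensor, let $\rho_x(\tau)$ solve $\rho_x'+\Theta_*(\rho_x+p)=0$. For constant $p=-\rho_\Lambda$ we take $\rho_x=\rho_\Lambda$. We then set

$$
\rho_c=\lambda-\rho_x-p,\qquad T_c^{\mu\nu}=\rho_cu^\mu u^\nu,\qquad T_x^{\mu\nu}=T^{\mu\nu}-T_c^{\mu\nu}.
$$

**Theorem 1.** *The action (9) has the following properties.*

*(a) Its Friedmann solutions, for any curvature and any $S_m$, are exactly those of general relativity with dust and an uncoupled component of pressure $p$. The expansion history does not depend on $q$ or $m$. For $p=-\rho_\Lambda$ it is that of ΛCDM.*

*(b) On every solution dark matter is geodesic, and $\nabla_\mu T_c^{\mu\nu}=-\nabla_\mu T_x^{\mu\nu}=Qu^\nu$ with*

$$
Q=(q^2-\rho_x-p)(\Theta-\Theta_*)+(qm^2+\chi')\varphi-\tfrac12(m^2)'\varphi^2 . \tag{15}
$$

*This exchange vanishes on every Friedmann solution.*

*(c) For given $\chi(\tau)$, the local dynamics is that of a canonical scalar and dust of density $n=\lambda-q^2$, coupled without derivatives. Signals travel on the light cone or along the dust flow. The null energy condition holds wherever $n\ge0$.*

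*Proof.* (a) A homogeneous $\varphi$ must vanish, by Eq. (11). Equation (12) then fixes $\Theta_*=3H$, and Eq. (14) reduces to $\lambda u_\mu u_\nu+p\,g_{\mu\nu}$. Equation (13) becomes $\dot\lambda+3H\lambda=\dot p$, which is $\dot\rho_c+3H\rho_c=0$. Conversely, any uncoupled solution solves the full system with $\varphi=0$, $B=0$ and $\chi=\dot q+3Hq$.

(b) A unit gradient field is geodesic, so $\nabla_\mu T_c^{\mu\nu}=u^\nu\nabla_\mu(\rho_cu^\mu)$. The definition of $\rho_x$ gives

$$
\nabla_\mu[(\rho_x+p)u^\mu]=p'+(\rho_x+p)(\Theta-\Theta_*).
$$

Subtracting this from Eq. (13) and using Eq. (12) gives Eq. (15). The total tensor (14) is conserved by the Bianchi identity. On Friedmann solutions $\varphi=0$ and $\Theta=\Theta_*$, so $Q=0$.

(c) With $\tilde\varphi=\varphi+\int q\,d\tau$, the dark Lagrangian is identically

$$
-\frac n2\big((\nabla\tau)^2+1\big)-\frac12(\nabla\tilde\varphi)^2-U,\qquad U=\tfrac12q^2-p+\tfrac12m^2\varphi^2-\chi\varphi .
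$$

Since $U$ contains no derivatives, the characteristics are those of the Einstein–dust–scalar system. For null $\ell^\mu$ we have $T_{\mu\nu}\ell^\mu\ell^\nu=n(u\cdot\ell)^2+(\ell\cdot\nabla\tilde\varphi)^2$. ∎

The first term of Eq. (15) is a nonlinear version of the expansion term in Eq. (5). The theory subtracts the homogeneous expansion by itself, through the global variable $\chi(\tau)$.

One may also drop $B$ and prescribe $\chi(\tau)$. This gives an ordinary local theory with the same $k\neq0$ perturbations, frozen on one chosen background.

The two descriptions in (b) and (c) split the same stress tensor differently, an instance of the dark degeneracy [18]. The statement independent of the split is that the background is unchanged.

In the gauge $\tau=t$, Eq. (14) gives at linear order

$$
\psi=q\varphi,\qquad \delta p_x=q\dot\varphi+\chi\varphi,\qquad \delta\rho_x=q\dot\varphi-\chi\varphi ,
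$$

with no anisotropic stress. This agrees with Eq. (2), because $\chi=\dot q+3Hq$. For $k\neq0$, Eq. (12) becomes

$$
\ddot\varphi+3H\dot\varphi+\left(\frac{k^2}{a^2}+m^2\right)\varphi=-q\,\delta\Theta . \tag{16}
$$

Its sub-horizon limit is $\psi=-q^2v$, which leads to Eq. (8). Theorem 3 below justifies this limit with an error bound.

### B. Which couplings can be realized

We now replace $\mathcal L$ by an arbitrary smooth function of $\tau$, any number of scalars $\varphi^I$, and the invariants $\nabla\tau\cdot\nabla\varphi^I$ and $\nabla\varphi^I\cdot\nabla\varphi^J$. Gravity and $S_m$ are unchanged. This is the general first-derivative coupling of scalars to the geodesic clock built from these invariants.

Shifting each $\varphi^I$ by its background value, written as a function of $\tau$, sets that value to zero. Any resulting dependence on $(\nabla\tau)^2+1$ is absorbed into $\lambda$. The expansion about the background is then

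$$
\mathcal L=p+j_I\varphi^I+q_I\,u\cdot\nabla\varphi^I+\tfrac12A_{IJ}(u\cdot\nabla\varphi^I)(u\cdot\nabla\varphi^J)-\tfrac12\Gamma_{IJ}\,D\varphi^I\cdot D\varphi^J+\dots \tag{17}
$$

Here $D$ is the gradient orthogonal to $u$, and the coefficients depend on $\tau$. The omitted terms are of higher order, or quadratic with fewer derivatives. The background value of $\lambda$ is $\bar\lambda$.

Write $\tau=t+\pi$. At short wavelengths, where metric perturbations decouple, the principal part of the quadratic Lagrangian is

$$
\Pi\dot\pi+\tfrac12A_{IJ}\dot\varphi^I\dot\varphi^J-\frac{1}{2a^2}\left[\bar\lambda(\partial\pi)^2+2q_I\,\partial\pi\cdot\partial\varphi^I+\Gamma_{IJ}\,\partial\varphi^I\cdot\partial\varphi^J\right], \tag{18}
$$

where $\Pi=\delta\lambda+\tfrac12\bar\lambda\dot\pi+q_I\dot\varphi^I$ is an independent variable.

We call the theory *healthy* if $A$ and the quadratic form in brackets are positive definite. This is the usual absence of ghosts and gradient instabilities, and it makes the Hamiltonian of Eq. (18) nonnegative. For pure dust it reduces to positivity of the density [19].

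**Theorem 2.** *In every healthy theory of this class, the quasi-static growth obeys Eq. (8) with*

$$
0\le q^2<\bar\lambda . \tag{19}
$$

*Conversely, every smooth function with $0<q^2<\bar\lambda$, on any background, is realized by the healthy action (9).*

*Proof.* Only the term $q_I\,u\cdot\nabla\varphi^I$ contributes to the momentum density at linear order in the gauge $\tau=t$. Hence $\psi=q_I\varphi^I$.

That term equals $-q_I\varphi^I\Theta$ up to a total derivative and a term without derivatives. The $k^2$ terms of the scalar equations therefore give $\Gamma_{IJ}\varphi^J=-q_Iv$. This yields Eq. (8) with $q^2=q_I(\Gamma^{-1})^{IJ}q_J$.

By the Schur complement criterion, the bracket in Eq. (18) is positive definite exactly when $\Gamma>0$ and $\bar\lambda-q^2>0$. This proves Eq. (19).

For the converse, choose $p(\tau)=p_x(\tau)$ in Eq. (10), which has $A=\Gamma=1$. ∎

The converse includes backgrounds that cross $w=-1$, as long as $\bar\lambda>0$.

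**Corollary.** *Wherever the frozen closure is hyperbolic, its sub-horizon growth is realized by the healthy, luminal action (9) if $1+w+\Sigma>0$. It is realized by no healthy theory of the class if $1+w+\Sigma<0$.*

*Proof.* By Eq. (7), $q_F^2$ has the sign of $1+w+\Sigma$, and $q_F^2<\bar\lambda$ holds automatically. A given growing solution determines $q^2$ through Eq. (8), so no other function $q^2$ can reproduce it. ∎

For the branches of Ref. [1] and the case of Ref. [2], this gives:

| Case | Range | Healthy realization |
|---|---|---|
| Branch I | $w>-1,\ \Sigma>0$ | always |
| Branch II | $w<-1,\ \Sigma<0$ | never |
| Branch III | $w>-1,\ \Sigma<0$ | for $\lvert\Sigma\rvert<1+w$ |
| Branch IV | $w<-1,\ \Sigma>0$ | for $\Sigma>\lvert1+w\rvert$ |
| ΛCDM background | $w=-1$ | for $\Sigma>0$ |

For $w=-1$, hyperbolicity up to the present allows $\Sigma\gtrsim-0.38$ [2]. Positivity of the energy removes the whole negative part of this range, including the fit $\Sigma=-0.24\pm0.09$. The fit that includes cosmic shear remains compatible with the healthy range.

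## V. BEHAVIOR IN THE RADIATION EPOCH: INITIAL CONDITIONS

Equation (16) holds for any matter content. For the ΛCDM models of Sec. VI A, the radiation era has $q^2\simeq\Sigma\rho_\Lambda$ and $m^2=3/(2t^2)$. The adiabatic super-horizon mode has $h\propto t$. Substitution in Eq. (16) gives

$$
\varphi=-\frac{q\,t\,h}{13},\qquad \frac{\delta\rho_x}{\rho_\Lambda}=-\frac{\Sigma}{26}\,h . \tag{20}
$$

The homogeneous solutions oscillate with amplitude $t^{-1/4}$, so Eq. (20) is an attractor. As a check, Eq. (26) of Ref. [2] gives $-\Sigma h/(26+3\Sigma)$ for the closure, which agrees at first order in $\Sigma$.

## VI. ANALYTICAL EXPLORATION

### A. Parameter selection

We take $p=-\rho_\Lambda$ and $\Sigma>0$, and define the remaining functions of $\tau$ from a reference ΛCDM solution:

$$
q^2=\frac{\Sigma\rho_\Lambda}{1+b\,a^3},\qquad m^2=-3\dot H,\qquad b\ge\frac{\Sigma\rho_\Lambda}{\rho_{c0}} . \tag{21}
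$$

The inequality ensures $q^2<\rho_c$ at all times. Two choices are of interest.

**Matched model:** $b=\Sigma\rho_\Lambda/\rho_{c0}$. Then $q^2=q_F^2$, so the sub-horizon growth equals that of the closure for every $\Sigma>0$. In addition, Eq. (16) gives

$$
\ddot\psi+3H\dot\psi+\left(\frac{k^2}{a^2}-3\dot H\right)\psi=-\Sigma\rho_\Lambda\,\delta\Theta+O(\Sigma^2).
$$

This is Eq. (6) at $w=-1$, to the same order. The two models therefore agree at first order in $\Sigma$ on all scales, including the integrated Sachs–Wolfe (ISW) signal at low multipoles. The propagation speed is 1, whereas $c_F^2=1+\Sigma\rho_\Lambda/\rho_c$ grows without bound.

**Solvable model:** $b=\rho_\Lambda/\rho_{m0}$, where $\rho_m=\rho_b+\rho_c$. It is healthy for $0<\Sigma\le\rho_c/\rho_m$, and its growth is found in closed form in Sec. VI C.

### B. Curvature perturbation and stability on all scales

From now on we neglect radiation. Equations (4) and (16) give

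$$
\ddot\varphi+3H\dot\varphi+\left(\frac{k^2}{a^2}+\mu^2\right)\varphi=-q\frac{k^2}{a^2}v,\qquad \mu^2=m^2-12\pi Gq^2 . \tag{22}
$$

We use the dimensionless variables

$$
s=Hv,\qquad Y=\sqrt{4\pi G}\,(\varphi+qv),\qquad \alpha=\frac{\sqrt{4\pi G}\,q}{H}.
$$

Up to normalization, $Y$ is the Newtonian-gauge perturbation of $\tilde\varphi$. The potential is $\Phi=\eta-s$.

**Theorem 3.** *Suppose that on an interval $0<t<t_{\max}\le\infty$:*

1. *$\alpha^2\le\epsilon\le3/2$;*
2. *$a^6\mu^2$ is nonnegative and nondecreasing;*
3. *$\mu^2/H^2$, $|\dot q/(Hq)|$ and $|\ddot q/(H^2q)|$ are bounded by a constant $K$;*
4. *$I=\int\alpha\,dN$ is finite.*

*Then every solution of Eqs. (3) and (22) satisfies, for all $k>0$ and $t\ge t_i$,*

$$
\max(|\eta|,|s|,|Y|)\le e^{(5+6K)I}\,\max\left(|\eta|,\,|s|,\,|Y|+\tfrac23\left|\tfrac{dY}{dN}\right|\right)_{t_i}. \tag{23}
$$

*Suppose also that $\int\alpha\,(aH)^{-2}dN$ and $\int\alpha\,aH\,dN$ are finite. The adiabatic mode, with $\eta\to\eta_0$ and $Y\to0$ as $t\to0$, then obeys*

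$$
|\eta-\eta_0|\le C_1k^2|\eta_0|,\qquad |\Phi-\Phi_\infty|+|s-s_\infty|\le\frac{C_2}{k}|\eta_0| . \tag{24}
$$

*Here $\Phi_\infty$ and $s_\infty$ come from the growing solution of Eq. (8), and $C_1$, $C_2$ depend on neither $k$ nor $t$.*

The proof is in Appendix B. Equation (23) excludes unbounded growth of the potentials on any scale. The first estimate in Eq. (24) is the conservation of the curvature perturbation on large scales. The second controls the quasi-static limit.

All models (21) satisfy the hypotheses with $t_{\max}=\infty$ and $K=9/2$:

- Condition 1 follows from $q^2<\rho_c$.
- We have $\mu^2=12\pi G(\rho_m-q^2)$, so $0\le\mu^2\le9H^2/2$. Also,
$$
\frac{d\,[a^6(\rho_m-q^2)]}{d(a^3)}=\rho_{m0}-\frac{\Sigma\rho_\Lambda}{b}\left[1-\frac1{(1+ba^3)^2}\right]\ge0 .
$$
- With $z=ba^3/(1+ba^3)$, we find $\dot q/(Hq)=-\tfrac32z$ and $\ddot q/(H^2q)=\tfrac94z^2-\tfrac92z(1-z)+\tfrac32\epsilon z$. Both are at most $9/2$ in magnitude.
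- The function $\alpha$ scales as $a^{3/2}$ at early times and as $a^{-3/2}$ at late times, so all three integrals converge.

For constant $-1<w<-1/3$ and $1+w+\Sigma>0$, one can take $q=q_F$ up to the present, let $q/H$ decay as a power of $a$ afterwards, and choose $\mu=H$. The hypotheses then hold as well.

### C. Structure formation and late ISW signature

On sub-horizon scales the matter density contrast is proportional to $a\Phi$. The velocity amplitude measured by redshift-space distortions is proportional to $v/(a^2H)$.

**Proposition 4.** *At fixed background and primordial amplitude, increasing $q^2(t)$ within the range (19) lowers both $v$ and $\Phi$ at all times. On a ΛCDM background, no healthy theory of Sec. IV B has more sub-horizon growth than ΛCDM.*

*Proof.* Take growing solutions $v_1$, $v_2$ of Eq. (8) with $q_1^2\le q_2^2$, both behaving as $\Phi_0t$ at early times with $\Phi_0>0$. Equation (8) shows that $a\dot v$ increases while $v>0$, so $v$ and $\dot v$ remain positive.

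The Wronskian $W=a(\dot v_1v_2-v_1\dot v_2)$ vanishes as $t\to0$ and satisfies

$$
\dot W=4\pi Ga\,(q_2^2-q_1^2)\,v_1v_2\ge0 .
$$

Hence $\dot v_2/v_2\le\dot v_1/v_1$. It follows that $v_2\le v_1$ and $\dot v_2\le\dot v_1$. The ΛCDM model corresponds to $q_1=0$. ∎

For the solvable model, let $x=\Omega_\Lambda(t)$ and $H_\Lambda^2=8\pi G\rho_\Lambda/3$. Then

$$
q^2=\Sigma x\rho_m,\qquad H=\frac{H_\Lambda}{\sqrt x},\qquad \frac{dx}{dN}=3x(1-x).
$$

Equation (8) becomes

$$
x(1-x)v_{xx}+\left(\frac56-\frac32x\right)v_x-\frac{1-\Sigma x}{6x}\,v=0 .
$$

The substitution $v\propto\sqrt x\,F(x)$ turns this into

$$
x(1-x)F_{xx}+\left(\frac{11}6-\frac52x\right)F_x-\frac{3-\Sigma}{6}F=0 .
$$

The growing mode is therefore

$$
v=\frac{2\Phi_0}{3H_\Lambda}\sqrt x\,F,\qquad \Phi=\Phi_0\,(1-x)(F+2xF_x), \tag{25}
$$

$$
F={}_2F_1\!\left(\tfrac34+d,\ \tfrac34-d;\ \tfrac{11}6;\ x\right),\qquad d=\tfrac14\sqrt{1+\tfrac83\Sigma}. \tag{26}
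$$

These expressions hold at every redshift and to all orders in $\Sigma$.

For small $x$, they give $F=1+(3-\Sigma)x/11$ and $\Phi/\Phi_0=1-(2+3\Sigma)x/11$. To leading order in $x$, the changes relative to ΛCDM are:

- the density amplitude, and hence $\sigma_8(z)$, changes by a fraction $-3\Sigma x/11$;
- the velocity amplitude changes by a fraction $-\Sigma x/11$;
- the ISW source $\dot\Phi$ is multiplied by $1+3\Sigma/2$.

The combination of weaker clustering and a stronger ISW signal is the one found numerically in Refs. [1,2] for $\Sigma>0$.

### D. Late-time behavior of the original closure

The closure does not obey a bound like Eq. (23) throughout branch I.

**Proposition 5.** *Let $-1<w<-1/3$ and*

$$
\Sigma>\Sigma_*=-\frac{w(1+w)}{2-w}.
$$

*For every $k$, a generic solution of the frozen closure has $\Phi\propto a^\nu$ as $a\to\infty$, where $\nu$ is the positive root of*

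$$
\nu^2+\left[\tfrac32(1-w)+3\Sigma\right]\nu-\tfrac92\left[(2-w)\Sigma+w(1+w)\right]=0 . \tag{27}
$$

*Proof.* Write Eqs. (3), (4) and (6) as a first-order system in $N$ for $\eta$, $s$, $\psi/H$ and $d(\psi/H)/dN$. Its coefficients approach constants exponentially, because $\rho_m/\rho_x$ and $(k/aH)^2$ decay while $c_F^2$ stays bounded.

In the limit, $\epsilon=3(1+w)/2$, $\delta\Theta=-12\pi G\psi$ and $12\pi G\rho_x=9H^2/2$. Substituting $\psi\propto a^{\nu-\epsilon}$ in Eq. (6) gives Eq. (27), which has a positive root when $\Sigma>\Sigma_*$.

The other three exponents are $0$, $-(1+\epsilon)\in(-2,-1)$, and the second root of Eq. (27), which is below $-2$. All four are distinct.

For a constant matrix with distinct eigenvalues plus an integrable perturbation, Levinson's theorem gives a solution asymptotic to each eigenmode [20]. The dominant one has $\Phi=\eta\,(\epsilon+\nu)/(1+\epsilon+\nu)\propto a^\nu$. The solutions that do not contain it form a hyperplane. ∎

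For $w=-0.9$ the threshold is $\Sigma_*\simeq0.031$, and the value $\Sigma=0.1$ used in Ref. [1] gives $\nu\simeq0.26$. For $w=-0.8$ and $\Sigma=0.1$, we find $\nu\simeq0.17$. This growth is slow and belongs to the future, so it does not contradict the evolution computed there up to $z=0$. It does show that the vanishing of the background transfer is not enough for large-scale stability.

## VII. SUMMARY

We have derived perturbation-only energy exchange from the covariant action (9). The main results are the following.

- The exchange law (15) holds nonlinearly and keeps dark matter geodesic. It vanishes on every Friedmann solution, and the background can be exactly ΛCDM.
- Within the class of Sec. IV B, healthy growth histories obey $0\le q^2<\rho_c+\rho_x+p_x$. Every smooth positive function in this range is realized with luminal propagation.
- The growth of the frozen closure has a healthy realization for $1+w+\Sigma>0$, and none in the class for $1+w+\Sigma<0$. At $w=-1$ the mechanism can only lower $S_8$ at fixed primordial amplitude and background.
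- The potentials of the models (21) are bounded uniformly in $k$ and $t$, and one family has the closed-form growth (25).

These results have limits:

- The functions $q$ and $m$ are not fixed by a symmetry, and $\chi$ is a global variable.
- The matched model equals the closure on sub-horizon scales, but on larger scales the agreement is established only to first order in $\Sigma$.
- The stability theorem is linear and neglects radiation. In the nonlinear regime, the condition $n>0$ may fail in very deep voids, and the dust description ends at caustics.
- The exclusion of $1+w+\Sigma<0$ does not cover dissipative or higher-derivative theories.

We have not fitted the model to data. Equations (16), (20) and (21) supply what a Boltzmann code needs for that purpose.

## APPENDIX A: VARIATION OF THE ACTION

Varying $\lambda$ gives $(\nabla\tau)^2=-1$. Varying $B$ gives $d\tau\wedge d\chi=0$, so $\chi=\chi(\tau)$.

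Varying $\chi$ and integrating by parts gives

$$
\varphi\sqrt{-g}\,d^4x+dB\wedge d\tau=0 . \tag{A1}
$$

On each slice, $\varphi\,dV$ is therefore exact, and its integral vanishes. Conversely, a vanishing integral on a closed, connected, oriented slice guarantees that $B$ exists. Equation (A1) fixes $B$ on the slice up to a closed form, so $B$ carries no local degree of freedom.

Varying $\varphi$ gives

$$
\Box\varphi-m^2\varphi+\chi+\nabla_\mu(q\nabla^\mu\tau)=0 .
$$

Since $\nabla_\mu(q\nabla^\mu\tau)=-q'-q\Theta$, this is Eq. (12).

Under a variation of $\tau$, the two-form term contributes

$$
-\int\delta\tau\,dB\wedge d\chi=\int d^4x\sqrt{-g}\;\chi'\varphi\,\delta\tau ,
$$

where we used Eq. (A1). The full coefficient of $\delta\tau$ is

$$
\nabla_\mu(\lambda\nabla^\mu\tau)+p'-q'\,\nabla\tau\cdot\nabla\varphi+\nabla_\mu(q\nabla^\mu\varphi)-\tfrac12(m^2)'\varphi^2+\chi'\varphi .
$$

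The terms in $q'$ cancel, leaving Eq. (13). The two-form term does not contain the metric, so the metric variation gives Eq. (14).

## APPENDIX B: PROOF OF THEOREM 3

**Free oscillator.** Consider

$$
\ddot y+3H\dot y+\omega^2y=0,\qquad \omega^2=\frac{k^2}{a^2}+\mu^2 .
$$

With $d\zeta=dt/a^3$, this becomes $y_{\zeta\zeta}+\Omega^2y=0$, where $\Omega=a^3\omega$ is positive and nondecreasing. The classical Sonin function $E=y^2+y_\zeta^2/\Omega^2$ is then nonincreasing.

It follows that the solution with data $(y,\dot y)=(1,0)$ has $|y|\le1$. The solution $\mathcal G(t,t')$ with data $(0,1)$ at $t'$ has $|\mathcal G|\le1/\omega(t')\le a(t')/k$.

Up to its first maximum, $\mathcal G$ is concave in $\zeta$ and lies below its initial tangent. Afterwards, the monotonicity of $E$ keeps $|\mathcal G|$ below that maximum. Hence

$$
|\mathcal G|\le a^3(t')\int_{t'}^t\frac{dt''}{a^3}\le\frac{2}{3H(t')},
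$$

where the last step uses $\epsilon\le3/2$. Together these bounds give

$$
H(t')\,|\mathcal G(t,t')|\le\min\left(\frac23,\ \frac{a(t')H(t')}{k}\right). \tag{B1}
$$

**Removing $k$ from the source.** By Eq. (22), $y=\varphi+qv$ satisfies the oscillator equation with source

$$
\frac{d^2(qv)}{dt^2}+3H\frac{d(qv)}{dt}+\mu^2qv .
$$

Equations (3) give $\dot v=\Phi$ and $\ddot v=4\pi Gq(y-qv)-\dot Hv-H\Phi$. The system therefore becomes

$$
\frac{d\eta}{dN}=\alpha Y-\alpha^2s,\qquad \frac{ds}{dN}=\eta-(1+\epsilon)s,\qquad \ddot Y+3H\dot Y+\omega^2Y=H^2\mathcal S, \tag{B2}
$$

with

$$
\mathcal S=\alpha\left[\alpha Y+2(1+\gamma_1)(\eta-s)+\left(\gamma_2+3\gamma_1+\frac{\mu^2}{H^2}+\epsilon-\alpha^2\right)s\right],
$$

where $\gamma_1=\dot q/(Hq)$ and $\gamma_2=\ddot q/(H^2q)$. The source $\mathcal S$ has no explicit dependence on $k$.

**Uniform bound.** Let $R(N)$ be the supremum of $\max(|\eta|,|s|,|Y|)$ over $[N_i,N]$. Let $R_i$ be the initial maximum on the right of Eq. (23).

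The hypotheses give $\alpha\le\sqrt{3/2}$ and $|\mathcal S|\le(7+9K)\alpha R$. Equation (B2), Duhamel's formula and Eq. (B1) then imply

$$
|\eta|\le R_i+\left(1+\sqrt{3/2}\right)\int_{N_i}^N\alpha R\,dN',\qquad |s|\le\max\left(|s_i|,\ \sup|\eta|\right),
$$

$$
|Y|\le R_i+\tfrac23(7+9K)\int_{N_i}^N\alpha R\,dN' .
$$

Thus $R\le R_i+(5+6K)\int\alpha R\,dN'$, and Grönwall's inequality gives Eq. (23).

The adiabatic mode solves the same integral equations with lower limit $N=-\infty$, initial value $\eta_0$, and no homogeneous terms in $s$ or $Y$. Their iteration converges because $\alpha$ is integrable. The solution obeys $R\le\bar R\equiv e^{(5+6K)I}|\eta_0|$.

**Large scales.** Let $\hat\varphi=\sqrt{4\pi G}\,\varphi=Y-\alpha s$. It tends to zero as $N\to-\infty$, so $d\hat\varphi/dN$ tends to zero along a sequence of times. Apply Duhamel's formula to Eq. (22) starting from those times. With Eq. (B1) this gives

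$$
|\hat\varphi|\le\tfrac23k^2\bar R\int\frac{\alpha}{(aH)^2}\,dN .
$$

Since $d\eta/dN=\alpha\hat\varphi$, the first estimate in Eq. (24) follows.

**Small scales.** The second bound in Eq. (B1) gives

$$
\sup|Y|\le\frac{(7+9K)\bar R}{k}\int\alpha\,aH\,dN .
$$

Setting $Y=0$ in the first two equations of (B2) gives Eq. (8). Let $\Delta\eta$ and $\Delta s$ be the differences between the exact solution and the solution of this reduced system. They satisfy

$$
|\Delta s|\le\sup|\Delta\eta|,\qquad |\Delta\eta|\le I\sup|Y|+\int\alpha^2|\Delta s|\,dN .
$$

Grönwall's inequality gives $\sup|\Delta\eta|\le I\,e^{\sqrt{3/2}\,I}\sup|Y|$. Because $\Phi=\eta-s$, this proves the second estimate in Eq. (24). ∎
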